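\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lim}{\mathcal{L}}
\newcommand{\Mon}{\mathcal{H}}
\newcommand{\Step}{\mathcal{S}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\textnormal{id}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Stability and Limits of Constant Slope Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

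\begin{abstract}
We bound the distance between the constant slope models of two transitive piecewise monotone interval maps. The bound is linear in the increase of entropy and in the distance between the maps, measured in the constant slope coordinate. We determine exactly when a restriction on the modality is needed. For fixed modality we describe all limits of the models, with no assumption on the entropy, and we find the exact pointwise modulus of continuity. This answers two questions of Malek and Roth.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}\strut\\
Parry \cite{P} proved that a transitive piecewise monotone interval map can be given constant slope by a change of coordinate. Alsed\`a and Misiurewicz \cite{AM} showed that the resulting model is unique, and raised the problem of its continuous dependence on the map. The best result known to us is due to Malek and Roth \cite[Theorem 3]{MR}: if transitive maps $g_n$ converge uniformly to a transitive map $f$, if all of these maps have the same modality, and if the entropies converge to that of $f$, then the models converge to that of $f$. Their proof gives no rate. They showed by examples that neither the modality hypothesis nor the entropy hypothesis can simply be deleted. They also asked what the limits of the models are when the entropies do not converge, and whether the dependence is Lipschitz or H\"older.

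We replace their theorem by a linear inequality, we find all maps $f$ for which the modality hypothesis is needed, and we answer both questions.

\subsection*{Definitions}\strut\\
Maps are continuous self-maps of $[0,1]$ unless stated otherwise, and $d$ is the uniform metric. The set $\Crit(f)$ of \emph{critical points} of a piecewise monotone map consists of $0$, $1$ and the \emph{turning points}, that is, the local extrema in $(0,1)$. The number of turning points is the \emph{modality}. As in \cite{MR}, $\T$ is the space of transitive piecewise monotone maps, $\T_m$ consists of those of modality $m$, and $h$ is topological entropy. For $f\in\T$ there is a unique increasing homeomorphism $\Psi(f)$ such that
\[
\Phi(f)=\Psi(f)^{-1}\circ f\circ\Psi(f)
\]
has \emph{constant slope}, meaning that the absolute value of its derivative is constant off the critical set. This slope is $\lambda(f)=\exp h(f)$; see \cite{P,AM}. We need five more notions.
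\begin{itemize}
\item The distance in the constant slope coordinate of $f$ is
\[
d_f(g,g')=d(\Psi(f)^{-1}\circ g,\ \Psi(f)^{-1}\circ g').
\]
It induces the same topology as $d$, and it equals $d$ if $f$ has constant slope.
\item The \emph{exceptional set} $\E(f)$ is the union of the periodic orbits contained in $\{0,1\}$, together with the unique fixed point of $f$ in the case that $f$ is not mixing and $h(f)\geq\frac12\log3$. It has at most three points.
\item $\beta(f)$ is the maximum of $2^{p/q}$ over all periodic orbits of $f$, where $q$ is the period and $p$ is the number of turning points on the orbit.
\item $\Mon$ is the set of continuous nondecreasing surjections of $[0,1]$. A map $F$ is a \emph{monotone extension} of $f$ if $\psi\circ F=f\circ\psi$ for some $\psi\in\Mon$.
\item A map $F$ is \emph{chain transitive} if for all $x,y$ and $\epsilon>0$ there are points $x=x_0,\dots,x_n=y$, $n\geq1$, with $|F(x_i)-x_{i+1}|<\epsilon$ for all $i<n$.
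\end{itemize}

\subsection*{Results}\strut\\
Our main result is the following estimate, in which $t^+=\max\{t,0\}$.

\begin{theorem}\label{th:main}
Let $f\in\T$ and let $V$ be an open set containing $\E(f)$. There is a constant $C$ such that
\begin{equation}\label{eq:main}
d(\Phi(f),\Phi(g))+d(\Psi(f)^{-1},\Psi(g)^{-1})\leq C\Big(d_f(f,g)+(h(g)-h(f))^+\Big)
\end{equation}
for every $g\in\T$ with no turning point in $V$. In particular, with $C$ depending only on $f$, inequality~\eqref{eq:main} holds
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item for all $g\in\T_m$, if $f\in\T_m$, and
\item for all $g\in\T$, of any modality, if $\E(f)=\emptyset$.
\end{enumerate}
\end{theorem}

Part (a) contains the theorem of Malek and Roth. The condition in part (b) is necessary, even for convergence without a rate.

\begin{theorem}\label{th:exceptional}
Let $f\in\T$ with $\E(f)\neq\emptyset$. Then for some $k$ there are maps $g_n\in\T_k$ such that $g_n\rightrightarrows f$ and $h(g_n)\to h(f)$, but $\Phi(g_n)\not\rightrightarrows\Phi(f)$.
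\end{theorem}

Next we fix the modality and remove the hypothesis on entropy. For $f\in\T_m$, let $\Lim(f)$ be the set of all uniform limits of sequences $\Phi(g_n)$ with $g_n\rightrightarrows f$ in $\T_m$. The following theorem answers the first question in \cite[Section 7]{MR}.

\begin{theorem}\label{th:limits}
Let $f\in\T_m$. Then $\Lim(f)$ is the set of all chain transitive monotone extensions of $f$ which have constant slope and modality $m$. Their slopes fill exactly the interval $[\lambda(f),\max\{\lambda(f),\beta(f)\}]$.
\end{theorem}

The right endpoint of this interval is Misiurewicz's bound for jumps of entropy \cite{M}. He also proved that $h|_{\T_m}$ is continuous if and only if $m\leq4$ \cite{M2}. In particular, $\beta(f)\leq\lambda(f)$ when $m\leq4$.

The last two theorems answer the second question. For $f\in\T_m$ put
\[
\osc_f(\epsilon)=\sup\{d(\Phi(f),\Phi(g)) \mid g\in\T_m,\ d_f(f,g)\leq\epsilon\}.
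\]
We write $\asymp$ when a ratio stays between two positive constants.

\begin{theorem}\label{th:modulus}
Let $f\in\T_m$. As $\epsilon\to0$,
\[
\osc_f(\epsilon)\asymp
\begin{cases}
\epsilon&\text{if }\beta(f)<\lambda(f),\\
\sqrt\epsilon&\text{if }\beta(f)=\lambda(f),\\
1&\text{if }\beta(f)>\lambda(f).
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{th:metric}
Give $\T_m$ the metric $d$, and let $f\in\T_m$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $f$ is Lipschitz and $\beta(f)\leq\lambda(f)$, then there are $C,\alpha>0$ such that $d(\Phi(f),\Phi(g))\leq C\,d(f,g)^\alpha$ for all $g\in\T_m$.
\item Suppose $f$ has a critical value in $(0,1)$. Let $\sigma\geq0$ be nondecreasing, with $\sigma(t)\to0$ as $t\to0$. Then arbitrarily close to $f$ there is a conjugate $f'$ of $f$, with a sequence $g_n\rightrightarrows f'$ in $\T_m$, such that $d(\Phi(f'),\Phi(g_n))>n\,\sigma(d(f',g_n))$ for all large $n$.
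\item $\Phi$ is not uniformly continuous on any nonempty open subset of $\T_m$. In particular, it is nowhere locally H\"older, even for $m\leq4$.
\end{enumerate}
\end{theorem}

Related questions have been studied for other invariants. Raith \cite{Ra} treats stability of the measure of maximal entropy. H\"older estimates for the entropy were proved by Bandtlow and Rugh \cite{BR} for maps with holes, using the perturbation theory of Keller and Liverani \cite{KL}, and by Dobbs and Mihalache \cite{DM} for the quadratic family. The perturbations in Theorem~\ref{th:main} may have arbitrarily many laps, and we use the transfer operator of the unperturbed map only.

\subsection*{Sharpness of the Results}\strut\\
The linear rate in~\eqref{eq:main} cannot be improved at any $f$, since we prove $\osc_f(\epsilon)\geq\epsilon$ for every $f$ and all small $\epsilon$, using perturbations which change the entropy by $O(\epsilon)$. Two examples illustrate the case distinctions above.

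\begin{example} \emph{Maps with and without exceptional points.}\\
The perturbation with a jump in modality in \cite[Example 5]{MR} is based at the full $3$-horseshoe, whose endpoints are fixed and hence exceptional. By Theorem~\ref{th:exceptional}, there is such an example at the full tent map as well. By Theorem~\ref{th:main}, there is none at a tent map of slope $\lambda\in[\sqrt2,2)$, restricted to its core.
\end{example}

\begin{example}\label{ex:root} \emph{The square root occurs.}\\
Let $f:[0,16]\to[0,16]$ interpolate linearly between $(0,16)$, $(3,10)$, $(4,12)$, $(10,0)$, $(12,4)$, $(13,2)$, $(16,8)$. It has slope $2$, modality $5$, and a cycle $4\mapsto12\mapsto4$ of turning points. An interval doubles in length until it contains an integer. An interval with an integer endpoint doubles until it contains some $[i,i+1]$, whose image is one of the intervals $I_j=[2j,2j+2]$. These cover each other along the loops
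\[
I_0\to I_7\to I_3\to I_2\to I_4\to I_0,\qquad I_0\to I_6\to I_1\to I_5\to I_0.
\]
So $f$ is transitive, and $\beta(f)=\lambda(f)=2$. The other two cases of Theorem~\ref{th:modulus} occur for the full tent map and for Misiurewicz's map from \cite{M2}, reproduced in \cite[Example 6]{MR}.
\end{example}

\subsection*{Outline of the Paper}\strut\\
Section~\ref{sec:prelim} collects known facts and introduces the transfer operator.

Sections~\ref{sec:linear} and~\ref{sec:jumps} contain the upper bounds, including the proof of Theorem~\ref{th:main}.

Section~\ref{sec:blowup} constructs perturbations by blowing up points into intervals. Section~\ref{sec:chain} uses them to approximate chain transitive maps of constant slope by transitive ones, and Section~\ref{sec:transitive} applies them to a transitive map.

Section~\ref{sec:wrapup} proves Theorems~\ref{th:exceptional}--\ref{th:metric}, and Section~\ref{sec:further} lists two remaining questions.

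\section{Preliminaries}\label{sec:prelim}

\subsection*{Known facts}\strut\\
We write $|J|$ for the length of an interval, and $B_r(X)$ for the open $r$-neighborhood in $[0,1]$ of a point or set $X$. Open sets are relatively open in $[0,1]$, but an \emph{open interval} always has the form $(x,y)$ with $x<y$. We use the following results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $f\in\T$. If $f$ is mixing, then every nondegenerate interval is mapped onto $[0,1]$ by some iterate. Otherwise $f$ has a unique fixed point $e\in(0,1)$, it exchanges $[0,e]$ and $[e,1]$, and every nondegenerate interval has an image containing $[0,e]$. In both cases periodic points are dense. See \cite[Chapter 2, especially Theorem 2.19 and Proposition 2.34]{Ru}.
\item\label{F2} If $g\in\T$, then $h(g)\geq\frac12\log2$, and $h(g)\geq\log2$ if $g$ has two fixed points \cite{BC}. If $g^2$ has a $3$-horseshoe, then $h(g)\geq\frac12\log3$. If $g\in\T_m$, then $\lambda(g)\leq m+1$. For the last two statements see \cite{ALM}.
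\item\label{F3} If $F$ and $G$ have constant slope and modality at most $m$, then their slopes differ by at most $(2m+2)\,d(F,G)$ \cite[Lemma 8.3]{AM}.
\end{enumerate}
For $f\in\T$ put $Z=\{0,1\}$ if $f$ is mixing and $Z=\{0,e,1\}$ otherwise, and let $\Omega=[0,1]\setminus Z$. Note that $e$ is not critical, that $\E(f)\subset Z$, and that $f(\Omega\setminus\Crit(f))\subset\Omega$.

Conjugating all maps by $\Psi(f)$ leaves their models unchanged and turns $d_f$ into $d$. So in Theorems~\ref{th:main}--\ref{th:modulus} we may assume that $f$ has constant slope.

The first lemma is a quantitative form of \cite[Lemma 9]{MR}.

\begin{lemma}\label{lem:turning}
\emph{``Turning points move linearly''}\\
Let $f\in\T_m$ have constant slope $\lambda$. If $\epsilon>0$ is small, $g\in\T_m$, and $d(f,g)\leq\epsilon$, then $g$ has one turning point in $B_{2\epsilon}(c)$ for each turning point $c$ of $f$, and no others.
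\end{lemma}
\begin{proof}
Since $|f(c\pm2\epsilon)-f(c)|=2\lambda\epsilon>2\epsilon$, the two values $g(c\pm2\epsilon)$ are both above or both below $g(c)$. This accounts for all $m$ turning points of $g$.
\end{proof}

\begin{lemma}\label{lem:conj}
\emph{``Approximate semiconjugacies suffice''}\\
Let $G\in\T_k$ have constant slope, and suppose $d(\psi\circ G,f\circ\psi)<\epsilon$ for some $\psi\in\Mon$. Then there is $g\in\T_k$ with $\Phi(g)=G$ and $d(f,g)<\epsilon$.
\end{lemma}
\begin{proof}
Take $g=\psi_t\circ G\circ\psi_t^{-1}$, where $\psi_t=(1-t)\psi+t\,\id$ and $t>0$ is small. Then $d(f,g)=d(\psi_t\circ G,f\circ\psi_t)<\epsilon$.
\end{proof}

\subsection*{The transfer operator}\strut\\
Let $f$ have constant slope $\lambda>1$. We do not yet assume transitivity. Let $BV$ be the Banach space of functions $u:[0,1]\to\mathbb R$ of bounded variation, where $\|u\|$ is the variation of $u$ after extension by zero to $\mathbb R$. We do not identify functions which agree almost everywhere. Define
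\[
Pu(x)=\frac1\lambda\sum_{y\in f^{-1}(x)\setminus\Crit(f)}u(y),\qquad A_n=\frac1n\sum_{k=0}^{n-1}P^k.
\]
The operator $P$ is positive and preserves Lebesgue integrals. It also preserves the cone $\Step$ of finite sums $u=\sum t_i\one_{I_i}$ with $t_i>0$ and $I_i$ open intervals. For such a sum, $\|u\|=2\sum t_i$. Taking level sets shows that $\Step$ consists of all nonnegative lower semicontinuous step functions which vanish at $0$ and $1$.

We call a nonempty open set $U$ \emph{almost invariant} if $f(U\setminus\Crit(f))\subset U$. The next lemma is classical in substance \cite{LaY,LiY,HK}. We include a proof because values at individual points will matter.

\begin{lemma}\label{lem:averages}
\emph{``Convergence of averages''}\\
The powers of $P$ are uniformly bounded. The operators $A_n$ as $n\to\infty$, and $(1-t)\sum_n t^nP^n$ as $t\uparrow1$, converge in norm to a projection $Q$ onto the space of fixed points of $P$. This space has a finite basis $\rho_1,\dots,\rho_k$ in the closure of $\Step$, with $\int\rho_j=1$. The sets $U_j=\{\rho_j>0\}$ are almost invariant and pairwise disjoint.
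\end{lemma}
\begin{proof}
Fix $n$ with $\lambda^n\geq4$, and let $I$ run over the components of the complement of $\bigcup_{i<n}f^{-i}(\Crit(f))$. Then $\lambda^nP^nu$ is the sum of the functions $u\one_I$, transported by the affine maps $f^n|_I$. Since $\|u\one_I\|\leq2\Var_Iu+2\inf_I|u|$,
\begin{equation}\label{eq:LY}
\|P^nu\|\leq\frac12\sum_I\Big(\Var_Iu+\inf_I|u|\Big)\leq\frac12\|u\|+C\int|u|.
\end{equation}
Hence the powers of $P$ are bounded. Let $Eu=\sum_Iu(x_I)\one_I$, where $x_I$ is the midpoint of $I$. The first inequality in~\eqref{eq:LY}, applied to $u-Eu$, gives $\|P^n-P^nE\|\leq\frac12$. The uniform ergodic theorem \cite{YK} says that if an operator has bounded powers, one of which is at distance less than $1$ from a compact operator, then its Ces\`aro averages converge in norm to a finite rank projection onto its fixed space. Convergence of the Abel averages follows.

By~\eqref{eq:LY}, a fixed function which vanishes almost everywhere is zero. If $Pu=u$, then $P|u|\geq|u|$ with equal integrals, so $Q|u|=|u|$ almost everywhere. The fixed space therefore embeds in $L^1$ as a finite dimensional vector sublattice. Such a lattice has a basis $\rho_1,\dots,\rho_k$ of probability densities with almost disjoint supports. Each $\rho_j$ has bounded variation, so it has a positive lower bound on some open interval $J$. Then $0\leq Q\one_J\leq C\rho_j$ almost everywhere, which forces $Q\one_J=|J|\rho_j$. Thus $\rho_j$ is in the closure of $\Step$, and so it is nonnegative and lower semicontinuous. The sets $U_j$ are therefore open, and hence disjoint. Finally, $\rho_j(f(x))\geq\rho_j(x)/\lambda$ for $x\notin\Crit(f)$.
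\end{proof}

\begin{lemma}\label{lem:positive}
\emph{``Positivity of the density''}\\
Suppose also that $f$ is transitive.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For each open interval $J$ there is $N$ such that every $x\in\Omega$ equals $f^n(y)$ for some $n\leq N$ and $y\in J$ with $y,\dots,f^{n-1}(y)\notin\Crit(f)$.
\item $Qu=(\int u)\rho$ for a single function $\rho$, and $\inf_\Omega\rho>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\ref{F1} there is $N$ such that every $x\in\Omega$ lies in the interior of $f^n(J)$ for some $n\leq N$. Choose $y\in J$ at which $f^n-x$ changes sign. If the list $y,\dots,f^{n-1}(y)$ contained critical points, the first would be a turning point, and $y$ would be a local extremum of $f^n$. This proves (a). Applying (a) to an interval on which $\rho_j$ has a positive lower bound gives $\inf_\Omega\rho_j>0$. The sets $U_j$ are disjoint, so $k=1$.
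\end{proof}

\section{The Linear Estimate}\label{sec:linear}

In this section and the next, $f\in\T$ has constant slope $\lambda$, and $g\in\T$ is different from $f$. Put
\begin{gather*}
\epsilon=d(f,g),\qquad s=\lambda(g),\qquad \eta=\epsilon+(h(g)-h(f))^+,\\
H=\Psi(g)^{-1},\qquad M=d(H,\id).
\end{gather*}
Let $\mu$ be the nonatomic probability measure with distribution function $H$. For every interval $J$,
\begin{equation}\label{eq:conformal}
\mu(g(J))\leq s\,\mu(J),\quad\text{with equality if $g$ is monotone on $J$.}
\end{equation}
Since $\Phi(g)\circ H=H\circ g$, we have $d(\Phi(g),f)\leq\epsilon+(1+\lambda)M$. So our task is to prove $M\leq C\eta$, and we may assume that $\eta$ is small.

The plan is to show that $\mu$ is nearly proportional to Lebesgue measure away from $Z$, and then that little mass can sit near $Z$. The first step uses only the inequality in~\eqref{eq:conformal}, which is why the modality of $g$ does not enter.

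Let $n$ be a large integer, to be fixed at the end. Put
\[
\theta_n=\|A_n-Q\|,\qquad\delta=(1+\lambda+\dots+\lambda^{n-1})\epsilon,\qquad b=\mu(B_\delta(Z)),
\]
so that $d(f^k,g^k)\leq\delta$ for $k\leq n$. The letter $R$ denotes an error term of the form
\[
R=C\theta_nM+C_n\eta,
\]
where $C$ depends only on $f$, and $C_n$ only on $f$ and $n$. These constants may change from line to line. All statements in this section are for $n$ large in terms of $f$, and $\eta$ small in terms of $f$, $n$ and $V$. In particular, $s\leq2\lambda$.

\begin{proposition}\label{prop:lower}
\emph{``No interval is light''}\\
For every interval $J$ we have $\mu(J)\geq(1-b)|J|-R$.
\end{proposition}
\begin{proof}
Extend $H$ by the identity outside $[0,1]$ and put $\Delta=H-\id$. Define a linear functional on step functions by
\[
\Lambda(u)=\sum_x\Big((u(x^-)-u(x))\,\Delta(x-\delta)+(u(x)-u(x^+))\,\Delta(x+\delta)\Big).
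\]
Then $|\Lambda(u)|\leq M\|u\|$, and $\Lambda(\one_{(x,y)})=\Delta(y-\delta)-\Delta(x+\delta)$.

Let $J$ be an open interval and let $k<n$. Removing the points of $\bigcup_{j<k}f^{-j}(\Crit(f))$ cuts $J$ into at most $C_n$ intervals $J_i$. Write $f^k(J_i)=(x_i,y_i)$, so that $\lambda^kP^k\one_J=\sum_i\one_{(x_i,y_i)}$. The interval $g^k(\overline{J_i})$ contains a point $\leq x_i+\delta$ and a point $\geq y_i-\delta$. By~\eqref{eq:conformal},
\[
s^k\mu(J_i)\geq H(y_i-\delta)-H(x_i+\delta)=y_i-x_i-2\delta+\Lambda(\one_{(x_i,y_i)}).
\]
Sum over $i$, divide by $\lambda^k$, use $(s/\lambda)^k\leq1+C_n\eta$, and average over $k$. The result is
\[
\mu(J)-|J|\geq\Lambda(A_n\one_J)-C_n\eta.
\]
Put $a=\Lambda(A_n\one_\Omega)$, and note that $|a|\leq C$. Lemma~\ref{lem:positive} gives $\|A_n\one_J-|J|A_n\one_\Omega\|\leq6\theta_n$. Therefore
\begin{equation}\label{eq:a}
\mu(J)-|J|\geq a|J|-R\quad\text{for every interval }J.
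\end{equation}

It remains to prove $a\geq-b-R$. Let $\gamma=\frac12\inf_\Omega\rho$. The function $A_n\one_\Omega$ belongs to $\Step$, vanishes on $Z$, and is at least $\gamma$ on $\Omega$ for large $n$. Hence $v=A_n\one_\Omega-\gamma\one_\Omega$ also belongs to $\Step$. Write $v=\sum t_i\one_{I_i}$. Then $\sum t_i=\frac12\|v\|\leq C$ and $\sum t_i|I_i|=1-\gamma$. The intervals $I_i$ depend only on $f$ and $n$, so we may assume they are longer than $2\delta$. Applying~\eqref{eq:a} to $I_i$ shortened by $\delta$ at each end gives $\Lambda(\one_{I_i})\geq a|I_i|-R$. Thus $\Lambda(v)\geq(1-\gamma)a-R$.

Moreover, $\Lambda(\one_\Omega)$ is the $\mu$-measure of $[0,1]\setminus B_\delta(Z)$ minus its Lebesgue measure, so $\Lambda(\one_\Omega)\geq-b$. Altogether,
\[
a=\gamma\Lambda(\one_\Omega)+\Lambda(v)\geq-\gamma b+(1-\gamma)a-R.
\]
Since $\gamma>0$ depends only on $f$, this gives $a\geq-b-R$.
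\end{proof}

\begin{corollary}\label{cor:upper}
We have $M\leq b+R$. If $J$ is an interval disjoint from $B_\delta(Z)$, then $\mu(J)\leq|J|+R$.
\end{corollary}
\begin{proof}
For the first claim, apply the proposition to $[0,x]$ and $[x,1]$. For the second, the complement of $J\cup B_\delta(Z)$ consists of at most three intervals, of total length at least $1-|J|-4\delta$. Hence
\[
\mu(J)\leq1-b-(1-b)(1-|J|-4\delta)+R\leq|J|+R.\qedhere
\]
\end{proof}

The next lemma explains the threshold $\frac12\log3$ in the definition of $\E(f)$.

\begin{lemma}\label{lem:horseshoe}
\emph{``A horseshoe beside the fixed point''}\\
Let $g\in\T$ have a unique fixed point $e'$. Suppose that $e'<y<x$, $g(y)=e'$ and $g^2(x)>x$, or that the same holds with all inequalities reversed. Then $h(g)\geq\frac12\log3$.
\end{lemma}
\begin{proof}
Note that $g(t)>t$ for $t<e'$ and $g(t)<t$ for $t>e'$. Let $z$ be the least fixed point of $g^2$ in $(y,x)$. Then $g^2(t)<t$ on $[y,z)$, and $g(z)<e'$. By transitivity, some $z'\in[g(z),z]$ is mapped outside this interval.

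If $g(z')>z$, then $z'\in(g(z),e')$, so $z'=g(t)$ for some $t\in(e',z)$. If $g(z')<g(z)$, then $z'\in(e',z)$, so $g(t)=g(z)$ for some $t\in(e',z')$. In both cases $t\in(e',z)$ and $g^2(t)\geq z$, which implies $t<y$. The intervals $[e',t]$, $[t,y]$, $[y,z]$ form a $3$-horseshoe for $g^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $b_z=\mu(B_\delta(z))$ for $z\in Z$, and $b_z=0$ for other points. We show that $b_z\leq R$ for each $z\in Z$.

\emph{Case 1:} $z\in\E(f)$. Then $f^2(z)=z$. Since $g$ has no turning point in $V$, the map $g^2$ is monotone on $B_\delta(z)$. It sends this interval into $B_{C\delta}(z)$. By~\ref{F2}, \eqref{eq:conformal} and Corollary~\ref{cor:upper},
\[
2b_z\leq s^2b_z\leq\mu(B_{C\delta}(z))\leq b_z+R.
\]

\emph{Case 2:} $z\in\{0,1\}\setminus\E(f)$. Choose $y$ with $g(y)=z$. Since $\epsilon$ is small, $y$ is within $\epsilon$ of some $z'\in f^{-1}(z)$. The $g$-image of the closure of $B_{2\delta}(z')$ contains $z$ and a point at distance at least $2\lambda\delta-\epsilon\geq\delta$ from $z$. So it contains $B_\delta(z)$, and
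\[
b_z\leq s\,\mu(B_{2\delta}(z'))\leq s\,b_{z'}+R.
\]
If $z'\notin Z$ we are done. Otherwise $z'$ is the other endpoint, and the same argument gives $b_{z'}\leq s\,b_{z''}+R$ for some $z''\in f^{-1}(z')$. Since $z\notin\E(f)$, we have $z''\notin Z$.

\emph{Case 3:} $z=e\notin\E(f)$. Then $h(f)<\frac12\log3$, and so $h(g)<\frac12\log3$. By~\ref{F2}, $g$ has a unique fixed point $e'$. As $e$ lies between $e'$ and $f(e')$, we have $|e-e'|\leq\epsilon$. By~\ref{F1} there is $y\neq e'$ with $g(y)=e'$, and $y$ is within $2\epsilon$ of some $z'\in f^{-1}(e)$. If $z'=e$, then Lemma~\ref{lem:horseshoe} applies, with $x$ at a small fixed distance from the repelling point $e$. This contradicts $h(g)<\frac12\log3$. So $z'\neq e$, and $\mu(B_{2\delta}(z'))\leq R$ by Corollary~\ref{cor:upper} and the previous cases.

Let $I$ be the $g$-image of the closure of $B_{2\delta}(z')$. It contains $e'$ and a point $x$ with $(2\lambda-1)\delta\leq|x-e|\leq(2\lambda+1)\delta$. Then $g(x)$ is on the other side of $e$, at distance at least $\lambda(2\lambda-1)\delta-\delta\geq\delta$. The set $I\cup g(I)$ is connected, so it contains $B_\delta(e)$. Thus $b_e\leq(s+s^2)\mu(B_{2\delta}(z'))\leq R$.

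Corollary~\ref{cor:upper} now gives $M\leq C\theta_nM+C_n\eta$. Fixing a large $n$ with $C\theta_n\leq\frac12$ proves~\eqref{eq:main}. For (b), take $V=\emptyset$. For (a), take a small neighborhood $V$ of $\E(f)$. By Lemma~\ref{lem:turning}, it contains no turning point of any $g\in\T_m$ close to $f$. For the remaining $g$, the inequality holds after enlarging $C$.
\end{proof}

\section{Jumps of Entropy}\label{sec:jumps}

We now bound the entropy term in~\eqref{eq:main}. The result is a quantitative form, for transitive maps, of Misiurewicz's bound \cite{M}. We keep the notation $\epsilon,s,\mu,M$ and write $\beta=\beta(f)$.

\begin{proposition}\label{prop:jumps}
Let $f\in\T_m$ have constant slope $\lambda$. There is $C$ such that
\[
(s-\lambda)(s-\beta)\leq C\epsilon\quad\text{for all $g\in\T_m$ with $s\geq\lambda$.}
\]
\end{proposition}
\begin{proof}
We may assume $s>\beta$. Since $s\leq m+1$, we may also assume $\epsilon$ is small. Let $\kappa$ be the maximum of $\mu(J)$ over intervals of length at most $\epsilon$, so that $\kappa\geq\epsilon/2$. We prove that $s-\lambda\leq C\kappa$ and that $(s-\beta)\kappa\leq C\epsilon$.

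\emph{Step 1.} Let $J$ be an open interval containing no critical point of $f$, and shorten it by $2\epsilon$ at each end to get a possibly empty interval $J'$. Then $g(J')\subset f(J)$, and $g$ is monotone on $J'$ by Lemma~\ref{lem:turning}. So $\mu(f(J))\geq s\mu(J)-4s\kappa$. By linearity,
\[
\lambda\int Pu\,d\mu\geq s\int u\,d\mu-C\kappa\|u\|
\]
for $u\in\Step$, and by continuity for $u=\rho$. Since $\int\rho\,d\mu\geq\inf_\Omega\rho$, we obtain $s-\lambda\leq C\kappa$. Theorem~\ref{th:main} then gives $M\leq C\kappa$. So there is $C_1$ such that $\mu(J)\leq|J|+C_1\kappa$ for all intervals $J$.

\emph{Step 2.} Fix $N$ with $\lambda^N2^{-m}\geq C_1+1$. Take $J$ with $|J|\leq\epsilon$ and $\mu(J)=\kappa$, and put $J_k=g^k(J)$. For $k\leq N$ we have $|J_k|\leq C_2\epsilon$, so $J_k$ contains at most one turning point of $g$. The ratio $\mu(J_{k+1})/\mu(J_k)$ is $s$ if it contains none, and is at least $s/2$ otherwise.

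If at most $m$ of $J_0,\dots,J_{N-1}$ contain a turning point, then
\[
(C_1+1)\kappa\leq\mu(J_N)\leq C_2\epsilon+C_1\kappa,
\]
so $\kappa\leq C_2\epsilon$ and we are done. Otherwise two of the first $m+1$ such intervals, say $J_i$ and $J_j$ with $i<j$, contain the same turning point. Both lie in $B_r(c)$ for some turning point $c$ of $f$, where
\[
r=(C_2+2)\epsilon+\epsilon_*,\qquad\epsilon_*=\epsilon/(\lambda-1).
\]
Then $|f^{j-i}(c)-c|\leq C\epsilon$. There are only finitely many choices for $c$ and $j-i$, so for small $\epsilon$ the point $c$ is periodic. Also, $\mu(B_r(c))\geq\mu(J_i)\geq2^{-m}\kappa$.

\emph{Step 3.} Let the orbit of $c$ have period $q$ and $p$ turning points. In $q$ steps, $g$ folds $B_r(c)$ at most $p$ times and maps it into $B_{r'}(c)$, where $r<r'\leq C\epsilon$. Since $s^q2^{-p}\geq s/\beta$ and $\beta\leq2$,
\begin{equation}\label{eq:annulus}
\mu(B_{r'}(c)\setminus B_r(c))\geq(s^q2^{-p}-1)\,\mu(B_r(c))\geq2^{-m-1}(s-\beta)\kappa.
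\end{equation}

Let $A$ be either component of $B_{r'}(c)\setminus B_r(c)$. Fix $r_0>0$ such that $B_{2r_0}(x)\cap\Crit(f)\subset\{x\}$ for every $x$ on the orbit of $c$. Let $L$ be the least integer with $\lambda^L(r'+\epsilon_*)>r_0$. For $y\in A$ put $d_k=|g^k(y)-f^k(c)|$. As long as $d_k\leq r_0$, we have $|d_{k+1}-\lambda d_k|\leq\epsilon$. By induction,
\[
\lambda^k(r-\epsilon_*)+\epsilon_*\leq d_k\leq\lambda^k(r'+\epsilon_*)-\epsilon_*\qquad(k<L).
\]
In particular $2\epsilon\leq d_k\leq r_0$, so $g^k(y)$ is not a turning point of $g$. Therefore $g^L$ is monotone on $A$, and $\mu(A)\leq s^{-L}\leq\lambda^{-L}\leq C\epsilon$. Together with~\eqref{eq:annulus}, this gives $(s-\beta)\kappa\leq C\epsilon$.
\end{proof}

\section{Blowing Up}\label{sec:blowup}

Let $f$ have constant slope $\lambda>1$ and modality $m$. It need not be transitive. Malek and Roth showed that the flat spots of a limit of conjugacies grow by a constant factor along noncritical orbits \cite[Section 4]{MR}. We go in the opposite direction, prescribing the flat spots and building a map from them. Measuring intervals by a weighted count of precritical points goes back to Milnor and Thurston \cite{MT}. Rugh and Tan \cite{RT} used it to obtain models of larger slope on Cantor sets. Here we also define the map on the gaps, and we vary the weights to control its dynamics.

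\subsection*{Weights}\strut\\
Put $\deg x=2$ if $x$ is a turning point, and $\deg x=1$ otherwise. Given $s>\lambda$ and $w:[0,1]\to[0,\infty)$, define the \emph{excess}
\[
\ex(x)=\frac{s\,w(x)}{\deg x}-w(f(x)).
\]
We call $w$ a \emph{weight of slope $s$} if
\begin{itemize}
\item $\ex(x)=0$ whenever $x\notin\Crit(f)$ or $f(x)\in\{0,1\}$, and
\item $w(x)=0$ whenever the orbit of $x$ misses $\Crit(f)$.
\end{itemize}
For example, let $c$ be a nonperiodic critical point with $f(c)\in(0,1)$. Put
\[
w^c_s(x)=s^{-n}\prod_{i<n}\deg f^i(x)\quad\text{if }f^n(x)=c,
\]
and $w_s^c(x)=0$ if the orbit of $x$ misses $c$. This is a weight whose excess is positive at $c$ and zero elsewhere.

Grouping points by their first visit to $\Crit(f)$ gives, for any weight $w$ and $u\in BV$,
\begin{equation}\label{eq:sum}
\sum_xw(x)u(x)=\sum_{c\in\Crit(f)}w(c)\sum_{n\geq0}(\lambda/s)^nP^nu(c).
\end{equation}
In particular, $W=\sum_xw(x)$ is finite. Suppose $w_s$ is a weight of slope $s$, and that for each critical point $c$ the limit $w_\lambda(c)=\lim_{s\downarrow\lambda}w_s(c)$ exists. Then Lemma~\ref{lem:averages} gives
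\begin{equation}\label{eq:abel}
\lim_{s\downarrow\lambda}\Big(1-\frac\lambda s\Big)\sum_xw_s(x)u(x)=\sum_{c\in\Crit(f)}w_\lambda(c)\,Qu(c).
\end{equation}

\subsection*{The map associated with a weight}\strut\\
Let $w$ be a weight which is positive on a dense set, and let $\omega$ be the probability measure with mass $w(x)/W$ at each point $x$. The intervals
\[
K_x=\big[\omega([0,x)),\ \omega([0,x])\big]
\]
are the fibers $\pi^{-1}(x)$ of a map $\pi\in\Mon$. If $I$ is an open interval between adjacent critical points, then $\omega(f(A))=s\,\omega(A)$ for $A\subset I$. So there is an affine map of slope $\pm s$ on $\pi^{-1}(I)$ which carries each $K_x$ onto $K_{f(x)}$. Extend these affine maps across $K_0$ and $K_1$, and up to the midpoint of $K_c$ for each turning point $c$. The two ends of $K_c$ have the same image, so the pieces agree at the midpoint. We obtain a continuous map $G:[0,1]\to\mathbb R$ of constant slope $s$ and modality $m$. If its values lie in $[0,1]$, we call it the \emph{blow-up} of $f$ with weight $w$.

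For a critical point $c$, the interval $G(K_c)$ has length $s|K_c|/\deg c$. It shares its left endpoint with $K_{f(c)}$ if $c$ is a local maximum, and its right endpoint if $c$ is a local minimum. Consequently, for all $x$,
\begin{equation}\label{eq:fibers}
G(K_x)\subset K_{f(x)}\ \text{ if }\ex(x)\leq0,\qquad G(K_x)\supset K_{f(x)}\ \text{ if }\ex(x)\geq0.
\end{equation}
If no excess is positive, then $G$ is a blow-up and a monotone extension of $f$. If $G$ is a blow-up and $\ex(c)>0$, then $G(K_c)$ overshoots $K_{f(c)}$ by $\ex(c)/W$. In this case we put
\[
V_c=\pi(G(K_c)).
\]
This is a nondegenerate interval with endpoint $f(c)$, on the side opposite to the values of $f$ near $c$. On $K_c$, both $\pi\circ G$ and $f\circ\pi$ take values in $V_c$. Outside the fibers with positive excess, these two maps agree.

\begin{lemma}\label{lem:escape}
\emph{``Escape from the fibers''}\\
Let $w_s$, $s>\lambda$, be weights of slope $s$, each positive on a dense set. Suppose that $\omega_s$ converges weakly to Lebesgue measure as $s\downarrow\lambda$. Then $G_s$ is a blow-up for $s$ near $\lambda$, the lengths of the intervals $V_c$ tend to zero, and $G_s\rightrightarrows f$.

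Suppose also that the set $D$ of points with positive excess does not depend on $s$, that it meets the orbit of every point of positive weight, and that one of the following holds:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $w_s(f(c))=0$ for all $c\in D$, or
\item $D=\{c\}$, the point $c$ has period $q$, and $G_s^q$ multiplies the length of every subinterval of $K_{f(c)}$ by at least some $\gamma_s>1$.
\end{enumerate}
Then for $s$ near $\lambda$, every nondegenerate interval has an image under some iterate of $G_s$ which is not contained in a single fiber.
\end{lemma}
\begin{proof}
The distribution functions of $\omega_s$ converge uniformly to the identity. So $\pi_s\rightrightarrows\id$, and the lengths of the fibers tend to zero uniformly. Points of positive excess have their images in $(0,1)$, so the first three assertions follow from the description above.

Fix $N$ with $\lambda^N\geq2^{m+1}$. Only finitely many points reach $D$ in fewer than $N$ steps. For $s$ near $\lambda$, none of them lies in a set $V_c\setminus\{f(c)\}$.

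Suppose $J$ is nondegenerate and $J_n=G_s^n(J)\subset K_{x_n}$ for all $n$. Each $x_n$ has positive weight, and $x_{n+1}=f(x_n)$ unless $x_n\in D$. So $x_n\in D$ infinitely often. Let $i<j$ be consecutive such times and put $c=x_i$. If $x_{i+1}=f(c)$, then (ii) holds, $j=i+q$, and $|J_{j+1}|\geq\gamma_s|J_{i+1}|$. Otherwise $x_{i+1}\in V_c\setminus\{f(c)\}$, so $j-i\geq N$. The points $x_{i+1},\dots,x_j$ are distinct, so at most $m$ of them are turning points. Hence
\[
|J_{j+1}|\geq s^N2^{-m}|J_{i+1}|\geq2|J_{i+1}|.
\]
Thus the lengths $|J_n|$ are unbounded, a contradiction.
\end{proof}

\section{Chain Transitivity}\label{sec:chain}

Again $f$ has constant slope $\lambda>1$ and modality $m$. We show that chain transitivity is the only obstruction to approximating $f$ by transitive maps of the same kind. A set $U$ is \emph{invariant} if $f(U)\subset U$.

\begin{lemma}\label{lem:open}
\emph{``No invariant open sets''}\\
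The map $f$ is chain transitive if and only if $[0,1]$ is its only nonempty invariant open set.
\end{lemma}
\begin{proof}
The points which can be reached from a given point by $\epsilon$-chains form a nonempty invariant open set. This gives one implication.

Conversely, let $U\neq[0,1]$ be nonempty, open and invariant, and let $\xi(x)$ be the distance from $x$ to $[0,1]\setminus U$. Choose $\xi_0>0$ with $\xi(f(c))\geq\xi_0$ for all critical points $c\in U$. We claim that
\[
\xi(f(x))\geq\min\{\lambda\xi(x),\xi_0\}\qquad(x\in U).
\]
We may assume that $x$ is not critical. Suppose $y\notin U$ and $|y-f(x)|<\lambda\xi(x)$. Move from $x$ in the direction in which $f$ approaches $y$. Since $y$ has no preimage in $U$, we meet a critical point $c\in U$ before $f$ reaches $y$. Thus $|y-f(x)|\geq|y-f(c)|\geq\xi_0$, which proves the claim.

For small $r>0$, the nonempty set $\{\xi\geq r\}$ is therefore mapped into $\{\xi\geq\lambda r\}$. No $(\lambda-1)r$-chain can leave it.
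\end{proof}

For an almost invariant set $U$, write $\hat U=\bigcup_{n\geq0}f^n(U)$. By induction on $n$, each point of $f^n(U)$ is an endpoint of an open interval contained in $U$. The two sides of a turning point have the same image, so
\begin{equation}\label{eq:germ}
f(B_r(c))\subset U\cup\{f(c)\}\quad\text{for $c\in\hat U\cap\Crit(f)$ and small $r$.}
\end{equation}
Call a critical point $c$ \emph{terminal} if $f^n(c)\notin\Crit(f)$ for all $n\geq1$.

\begin{lemma}\label{lem:terminal}
\emph{``Only terminal points matter''}\\
Let $f$ be chain transitive and let $U$ be almost invariant. If $f(c)\in U$ for every terminal point $c\in\hat U$, then $\hat U=[0,1]$.
\end{lemma}
\begin{proof}
Let $x\in\hat U\setminus U$. An orbit from $U$ to $x$ must pass through a critical point before arriving at $x$. Let $c$ be the last one. If $c$ were terminal, then $f(c)$, and hence $x$, would lie in $U$. So $c$ is not terminal, and $x$ lies on the orbit segment from $f(c)$ to the next critical point. It follows that $\hat U\setminus U$ is finite, and that each of its points $x$ reaches $\Crit(f)$ at some first time $n(x)\geq0$. For small $r>0$ put
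\[
U'=U\cup\bigcup_{x\in\hat U\setminus U}B_{r\lambda^{-n(x)}}(x).
\]
We have $f(U)\subset\hat U\subset U'$. The ball around a critical point $x$ is mapped into $\hat U$, by~\eqref{eq:germ}. The ball around a noncritical point $x$ is mapped into $U$ if $f(x)\in U$, and onto the ball around $f(x)$ otherwise. So $U'$ is open and invariant, and $U'=[0,1]$ by Lemma~\ref{lem:open}. Now let $r\to0$.
\end{proof}

\begin{proposition}\label{prop:density}
A chain transitive map $f$ of constant slope $\lambda>1$ and modality $m$ is a uniform limit of transitive maps of constant slope and modality $m$.
\end{proposition}
\begin{proof}
Suppose first that there are no terminal points. For any open interval $J$, the interior of $\bigcup_nf^n(J)$ is almost invariant. Lemma~\ref{lem:terminal} gives $\bigcup_nf^n(J)=[0,1]$, so $f$ itself is transitive.

Now suppose the set $D$ of terminal points is nonempty. Let $\rho_j$ and $U_j$ be as in Lemma~\ref{lem:averages}. Each $\hat U_j$ meets $D$, since otherwise Lemma~\ref{lem:terminal} would give $\hat U_j=[0,1]\supset D$. By~\eqref{eq:germ}, each point of $D$ lies in at most one $\hat U_j$.

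For $c\in D$, let $\ell_c(u)$ be the limit~\eqref{eq:abel} for the weights $w_s^c$. The number $\ell_c(\rho_j)$ is nonnegative. It is positive exactly when $c$ lies on the orbit of a critical point in $U_j$. This is equivalent to $c\in\hat U_j$, because an orbit starting in $U_j$ stays there up to and including its first critical point. We can therefore choose numbers $t_c>0$ such that $\sum_ct_c\ell_c(\rho_j)=1$ for every $j$. Since $\ell_c=\ell_c\circ Q$, we get
\[
\sum_{c\in D}t_c\ell_c(u)=\int Qu=\int u\qquad(u\in BV).
\]
So for the weights $w_s=\sum_ct_cw_s^c$, the measures $\omega_s$ converge to Lebesgue measure. The set $\{w_s>0\}$ does not depend on $s$, and so it is dense. The excess is positive on $D$ and zero elsewhere, and Lemma~\ref{lem:escape}(i) applies. In particular $G_s\rightrightarrows f$.

Fix $s$ near $\lambda$ and an open interval $J$, and put
\[
X=\Big\{x \;\Big|\; K_x\subset\bigcup_nG_s^n(J)\Big\}.
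\]
By~\eqref{eq:fibers}, $f(X)\subset X$. The interior $U$ of $X$ is nonempty by Lemma~\ref{lem:escape}. So $U$ is almost invariant, and $\hat U\subset X$. Let $c\in\hat U$ be terminal. By~\eqref{eq:germ}, $X$ contains a neighborhood of $f(c)$ on one side. Since $c\in X$, it also contains the interior of $V_c$, which lies on the other side. So $f(c)\in U$. Lemma~\ref{lem:terminal} gives $X=[0,1]$, and $G_s$ is transitive.
\end{proof}

\section{Blowing Up a Transitive Map}\label{sec:transitive}

In this section $f\in\T_m$ has constant slope $\lambda$, and $\beta=\beta(f)$. By~\ref{F1}, the iterated preimages of any point are dense. So all the weights below are positive on a dense set.

\begin{lemma}\label{lem:cover}
Let $G$ be a blow-up of $f$. If an interval $J$ is not contained in a single fiber, then $\bigcup_nG^n(J)=[0,1]$.
\end{lemma}
\begin{proof}
The interval $J$ contains all the fibers over some open interval. By Lemma~\ref{lem:positive}(a), the union contains $K_x$ for every $x\in\Omega$. Every point of $Z$ lies on the orbit of a point of $\Omega$. So it suffices to check that $G(K_y)\supset K_{f(y)}$ whenever $f(y)\in Z$. This follows from~\eqref{eq:fibers}, because $\ex(y)=0$ if $f(y)\in\{0,1\}$, and $w(e)=0$.
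\end{proof}

\subsection*{Weights on a periodic orbit}\strut\\
Let $\Orb$ be an orbit of period $q$ with $p\geq1$ turning points. Then
\begin{equation}\label{eq:two}
\lambda^q\geq2.
\end{equation}
For $q\geq2$ this is immediate from~\ref{F2}. Next to a fixed turning point, the graph lies below the diagonal on the left or above it on the right. So if $q=1$ there is a second fixed point, and~\ref{F2} applies again.

List the turning points of $\Orb$ as $z_1,\dots,z_p$ in the order they are visited, and put $z_{p+1}=z_1$. Let $n_i\geq1$ be the time from $z_i$ to $z_{i+1}$. Let $c_i$ be the last critical point among $z_i,\dots,f^{n_i-1}(z_i)$. Then $f(c_i)\in(0,1)$.

Given $s>\lambda$ and positive numbers $a_1,\dots,a_p$ with product $s^q$, define
\[
w(z_1)=1,\qquad w(z_{i+1})=s^{n_i}w(z_i)/a_i.
\]
Put $w=0$ at points whose orbits miss $\Orb$, and determine the remaining values by requiring zero excess outside $\{c_1,\dots,c_p\}$. This gives a weight, which we say has \emph{type} $(a_1,\dots,a_p)$. If $c_i=f^j(z_i)$ with $0\leq j<n_i$, then
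\begin{equation}\label{eq:excess}
\ex(c_i)=s^{j+1}w(z_i)\Big(\frac12-\frac1{a_i}\Big).
\end{equation}

Both ends of $K_{z_i}$ are sent by $G^{n_i}$ to the same end of $K_{z_{i+1}}$. Identify $K_{z_{i+1}}$ affinely with $[0,1]$ so that this end becomes $0$. If $a_i\leq2$, then in these coordinates $G^{n_i}:K_{z_i}\to K_{z_{i+1}}$ is the tent map
\[
T_{a_i}(t)=a_i\min\{t,1-t\}.
\]

\begin{proposition}\label{prop:slopes}
\emph{``All slopes occur''}\\
For each $s\in(\lambda,\beta]$, the map $f$ has a chain transitive monotone extension of constant slope $s$ and modality $m$.
\end{proposition}
\begin{proof}
Choose $\Orb$ with $2^{p/q}=\beta$. By~\eqref{eq:two}, $2<s^q\leq2^p$. So $s^q=2^ka$ with $1<a\leq2$ and $1\leq k\leq p-1$. Take the weight of type $(1,\dots,1,a,2,\dots,2)$, with $k$ twos after the entry $a$. No excess is positive, so its blow-up $G$ is a monotone extension of $f$. Since $T_a\circ T_1=T_a$, the return map $G^q$ of $K_{z_1}$ is $T_2^k\circ T_a$.

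Let $U$ be a nonempty invariant open set for $G$. By Lemmas~\ref{lem:open} and~\ref{lem:cover}, it suffices to find an interval in $U$ which is not contained in a single fiber. Suppose there is none. Then $U$ contains no endpoint of any $K_{z_i}$. Every nondegenerate fiber is eventually mapped into $K_{z_1}$, so $U$ contains a nondegenerate interval $J\subset K_{z_1}$. No image of $J$ contains $\frac12$ at a moment when $T_2$ is applied, since $T_2(\frac12)=1$. Thus each return multiplies the length by at least $s^q/2>1$, which is impossible.
\end{proof}

\begin{remark}
Chain transitivity cannot be omitted from Theorem~\ref{th:limits}. For $\lambda<s<\beta$, use the same orbit with all $a_i=s^{q/p}<2$. The blow-up is a monotone extension of constant slope and modality $m$. But the interiors of the fibers over $\Orb$ form an invariant open set, so it is not chain transitive.
\end{remark}

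\begin{proposition}\label{prop:family}
\emph{``Transitive blow-ups''}\\
Suppose $f$ has a critical value in $(0,1)$. Then there are a critical point $c$ and transitive blow-ups $G_s$, $\lambda<s<s_0$, depending continuously on the slope $s$, for which $c$ is the only point of positive excess. As $s\downarrow\lambda$ we have $G_s\rightrightarrows f$ and $|V_c|\to0$. If $\beta=\lambda$, then $|V_c|\leq C(s-\lambda)^2$.
\end{proposition}
\begin{proof}
We choose the weights in three cases.

\emph{Case 1:} $\beta=\lambda$. Choose $\Orb$ with $2^p=\lambda^q$, take type $(2,\dots,2,2(s/\lambda)^q)$, and put $c=c_p$. In $q$ steps, a subinterval of $K_{f(c)}$ is stretched by at least $s^q2^{-p}>1$.

\emph{Case 2:} $\beta\neq\lambda$, and some turning point is periodic. On its orbit take type $(1,\dots,1,s^q)$, and put $c=c_p$. The excess at $c$ is positive by~\eqref{eq:two}. The image of $T_1$ is $[0,\frac12]$, so a subinterval of $K_{f(c)}$ is folded at most once in $q$ steps. It is stretched by at least $s^q/2>1$.

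\emph{Case 3:} No turning point is periodic. Choose a critical point $c$ with $f(c)\in(0,1)$. An orbit from $(0,1)$ to an endpoint passes through a turning point, so $c$ is not periodic. Take the weight $w_s^c$.

In each case the weights of the critical points are continuous in $s\in[\lambda,\infty)$. By~\eqref{eq:sum}, the endpoints of each fiber vary continuously for $s>\lambda$, and so does $G_s$. Moreover, some turning point has positive weight at $s=\lambda$. (In Case 3, this is because $c$ lies on the orbit of a point of $(0,1)$, and hence of a turning point.) Turning points belong to $\Omega$, so by Lemma~\ref{lem:positive} the limit~\eqref{eq:abel} is a positive multiple of $\int u$. Therefore $\omega_s$ tends to Lebesgue measure, and $W\asymp(s-\lambda)^{-1}$. Lemmas~\ref{lem:escape} and~\ref{lem:cover} now give everything but the last assertion.

In Case 1, put $t=s-\lambda$ and let $I$ be the interior of $V_c$. By~\eqref{eq:excess}, $\ex(c)\leq Ct$. So $\omega_s(I)\leq\ex(c)/W\leq Ct^2$. Fix $r_0>0$ such that $B_{2r_0}(x)\cap\Crit(f)\subset\{x\}$ for $x\in\Orb$, and let $L$ be the least integer with $\lambda^L|I|>r_0$. For $k<L$, the open interval $f^k(I)$ has an endpoint in $\Orb$ and length at most $r_0$, so it contains no critical point. For small $t$ this gives
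\[
s^L\omega_s(I)=\omega_s(f^L(I))\geq r_0/2.
\]
Hence $s^{-L}\leq Ct^2$. Since $\log\lambda/\log s=1-O(t)$ and $t\log t\to0$,
\[
|V_c|\leq r_0\lambda^{1-L}\leq r_0\lambda\,(Ct^2)^{\log\lambda/\log s}\leq C't^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:path}
Every $f\in\T_m$ of constant slope is the endpoint of a path of constant slope maps in $\T_m$, whose other members differ from $f$ and have a critical value in $(0,1)$.
\end{corollary}
\begin{proof}
If $f$ has a critical value in $(0,1)$, use Proposition~\ref{prop:family} with $s_0$ near $\lambda$. Otherwise all $m+1$ laps are full. For $s$ slightly less than $m+1$, take the map of slope $s$ with the same orientations in which one outer lap is shortened and the others are full. If $m=1$, shorten the lap containing the fixed endpoint. This gives a tent map on its core, which is transitive for $s\geq\sqrt2$. If $m\geq2$, every interval either contains a full lap or is stretched by at least $s/2>1$, so the map is again transitive.
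\end{proof}

\section{Concluding Arguments}\label{sec:wrapup}

In the first three proofs we assume, as we may, that $f$ has constant slope $\lambda$. We write $\beta=\beta(f)$.

\begin{proof}[Proof of Theorem~\ref{th:exceptional}]
We construct a monotone extension $F$ of $f$ which is piecewise monotone, has constant slope $\lambda$, has dense periodic points, and is not transitive. This suffices. An interval map with dense periodic points is chain transitive. So by Proposition~\ref{prop:density}, there are constant slope maps $G_n\rightrightarrows F$ in some $\T_k$, and their slopes tend to $\lambda$ by~\ref{F3}. Lemma~\ref{lem:conj} gives $g_n\rightrightarrows f$ with $\Phi(g_n)=G_n\rightrightarrows F\neq f$.

We define $F$ on a larger interval, which is then rescaled to $[0,1]$. The semiconjugacy collapses the added intervals.

If $f(0)=0$, extend $f$ to $[-1,1]$ as an odd function. The case $f(1)=1$ is symmetric. If $f$ exchanges $0$ and $1$, extend it to $[-1,2]$ by putting $F(x)=2-f(-x)$ on $[-1,0]$ and $F(x)=-f(2-x)$ on $[1,2]$. On each added interval, $F^2$ is conjugate to $f^2$.

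In the remaining case $f$ is not mixing and $\lambda^2\geq3$. Write $\lambda^2=2j+1+2t$ with an integer $j\geq1$ and $0\leq t<1$. Let $T$ be the map of constant slope $\lambda^2$ whose successive critical values are $0,1,0,t,0,1$, followed by $j-1$ further pairs $0,1$. The entries $t,0$ are omitted if $t=0$. An interval whose image misses $\{0,1\}$ contains at most one turning point, and so it is stretched by at least $3/2$. Thus every nondegenerate interval has an image containing $0$ or $1$. The outer laps are full and fix the endpoints, so a later image is $[0,1]$. Hence $T$ is transitive.

Define $S$ on $[-1,\lambda]$ by $S(x)=-\lambda x$ for $x\leq0$ and $S(x)=-T(x/\lambda)$ for $x\geq0$. It has constant slope $\lambda$ and exchanges the endpoints. Its periodic points are dense, since $S^2$ is conjugate to $T$ on each side of $0$. Finally define $F$ on $[0,2]$ to be $f(x)+1$ on $[0,e]$, an affine copy of $S$ on $[e,e+1]$, and $f(x-1)$ on $[e+1,2]$.
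\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limits}]
Suppose $g_n\rightrightarrows f$ in $\T_m$ and $\Phi(g_n)\rightrightarrows F$. Along a subsequence, the slopes and turning points of $\Phi(g_n)$ converge. So $F$ has some constant slope $s$ and modality at most $m$. It is chain transitive, being a uniform limit of transitive maps. Malek and Roth proved that $\Psi$ sends compact subsets of $\T_m$ to equicontinuous families \cite[Theorem 2]{MR}. We may therefore assume $\Psi(g_n)\rightrightarrows\psi\in\Mon$, and then $\psi\circ F=f\circ\psi$. The map $f$ is monotone on the $\psi$-image of each lap of $F$, so $F$ has modality exactly $m$.

Conversely, let $F$ be a chain transitive monotone extension of $f$ with constant slope and modality $m$. Its entropy is positive, so its slope exceeds $1$. Proposition~\ref{prop:density} and Lemma~\ref{lem:conj} give $F\in\Lim(f)$.

Finally, let $F\in\Lim(f)$ have slope $s$. If $s\leq\lambda$, then $F=f$ by Theorem~\ref{th:main}. If $s>\lambda$, then $s\leq\beta$ by Proposition~\ref{prop:jumps}. The slope $\lambda$ is attained by $f$, and every slope in $(\lambda,\beta]$ is attained by Proposition~\ref{prop:slopes}.
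\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:modulus}]
Let $g\in\T_m$ with $d(f,g)\leq\epsilon$. By Proposition~\ref{prop:jumps}, $(h(g)-h(f))^+$ is at most $C\epsilon$ if $\beta<\lambda$, and at most $C\sqrt\epsilon$ if $\beta=\lambda$. Theorem~\ref{th:main} gives the upper bounds in these two cases. The third upper bound is trivial.

For every small $\epsilon$, the path in Corollary~\ref{cor:path} contains a map $g=\Phi(g)$ with $d(f,g)=\epsilon$. So $\osc_f(\epsilon)\geq\epsilon$ in all cases.

If $\beta=\lambda$, then some turning point is periodic, so $f$ has a critical value in $(0,1)$. In Proposition~\ref{prop:family} choose $s=\lambda+\gamma\sqrt\epsilon$, where $\gamma>0$ is a constant so small that $|V_c|<\epsilon$. Lemma~\ref{lem:conj} gives $g\in\T_m$ with $d(f,g)<\epsilon$ and $\Phi(g)=G_s$. By~\ref{F3}, $\osc_f(\epsilon)\geq\gamma\sqrt\epsilon/(2m+2)$.

If $\beta>\lambda$, then Theorem~\ref{th:limits} and~\ref{F3} give $\osc_f(\epsilon)\geq(\beta-\lambda)/(2m+2)$.
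\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:metric}]
Write $\phi=\Psi(f)$, $\tilde f=\Phi(f)$ and $\lambda=\lambda(f)$.

(a) By Theorem~\ref{th:modulus}, it suffices to show that $\phi^{-1}$ is H\"older. Fix $k$ with $\lambda^k\geq4$, and let $r>0$ be smaller than the length of every lap of $\tilde f^k$. Then $\tilde f^k$ at least doubles the length of each interval $J$ shorter than $r$. So $|\tilde f^{kn}(J)|\geq r$ for some $n\leq1+\log_2(r/|J|)$. There is $r'>0$ such that $\phi$ maps intervals of length at least $r$ to intervals of length at least $r'$. If $L>1$ is a Lipschitz constant for $f$, we get $|\phi(J)|\geq r'L^{-kn}$. This is at least a constant multiple of $|J|^{k\log_2L}$, as required.

(b) Apply Proposition~\ref{prop:family} to $\tilde f$ along a sequence of slopes decreasing to $\lambda$. Denote the blow-ups by $G_n$, their projections by $\pi_n$, and the corresponding intervals $V_c$ by $V_n$. Choose positive numbers $\delta_n\to0$ with $n\,\sigma(2\delta_n)<d(G_n,\tilde f)$. The intervals $V_n$ shrink to the point $\tilde f(c)$. By changing $\phi$ in an arbitrarily small neighborhood of this point, we obtain an increasing homeomorphism $\chi$ with $|\chi(V_n)|\leq\delta_n$ for all large $n$. The map $f'=\chi\circ\tilde f\circ\chi^{-1}$ is as close to $f$ as we like, and
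\[
d(\chi\circ\pi_n\circ G_n,\ f'\circ\chi\circ\pi_n)=d(\chi\circ\pi_n\circ G_n,\ \chi\circ\tilde f\circ\pi_n)\leq\delta_n.
\]
Lemma~\ref{lem:conj} gives $g_n\in\T_m$ with $\Phi(g_n)=G_n$ and $d(f',g_n)<2\delta_n$. Since $\Phi(f')=\tilde f$, this proves (b).

(c) By Corollary~\ref{cor:path} and conjugation, every nonempty open subset of $\T_m$ contains a map with a critical value in $(0,1)$. If $\Phi$ were uniformly continuous on that subset, then taking $\sigma$ to be its modulus of continuity would contradict (b).
\end{proof}

\section{Open Questions}\label{sec:further}

Example~\ref{ex:root} has modality $5$. For smaller modality we have $\beta(f)\leq\lambda(f)$, but we have not decided whether equality is possible.

\begin{question}
Is $\beta(f)<\lambda(f)$ for all $f\in\T_m$ with $m\leq4$? Equivalently, is $\osc_f(\epsilon)\asymp\epsilon$ for all such maps?
\end{question}

Our constant in Theorem~\ref{th:main} depends on the rate of convergence in Lemma~\ref{lem:averages}, and we have not made it explicit.

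\begin{question}
Near which maps $f\in\T_m$ can the constant in Theorem~\ref{th:main}(a) be chosen locally bounded as a function of $f$?
\end{question}

\end{document}
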